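# The Reynolds number dependence of the pressure convection–diffusion preconditioner for the Oseen problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper studies GMRES with the pressure convection–diffusion (PCD) block preconditioner for the two-dimensional Oseen equations with viscosity $\nu$. For every $C^3$ wind that vanishes on the boundary, we prove that $O(\nu^{-1/2}|\log\nu|^3+|\log \mathrm{tol}|)$ iterations suffice. The bound holds for the differential problem in any bounded Lipschitz domain. In convex or $C^{1,1}$ domains it also holds for inf-sup stable and stabilized equal-order finite elements, uniformly in $h\le c\nu$. For a polynomial vortex in the disc, we show that $\nu^{-1/2}/40$ iterations may fail to halve the residual. The worst-case iteration count therefore grows like the square root of the Reynolds number, up to logarithms.

## 1. Introduction

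Each Picard step for the steady Navier–Stokes equations requires the solution of an Oseen problem. This is commonly done by GMRES with a block triangular preconditioner, whose quality depends on an approximation of the pressure Schur complement. The scaled mass matrix [7] gives mesh-independent convergence but deteriorates quickly as $\nu\to0$. Augmented Lagrangian methods [1, 14] improve the Schur complement at the price of a harder velocity block.

The PCD preconditioner of Kay, Loghin and Wathen [16], see also [9, 21], leaves the velocity block unchanged and has become a standard choice. Its iteration counts grow with the Reynolds number. Elman, Silvester and Wathen [8] traced this growth to outlying eigenvalues. In their computations the number of outliers does not depend on the mesh and increases as $\nu$ decreases. To our knowledge, the rate of growth has not been determined, either for the outliers or for the iterations.

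Existing theory mainly concerns the mesh. Eigenvalue and norm bounds, with constants that depend on $\nu$, are given in [8, 17, 20]. The field-of-values estimates of [17] involve a rescaling of the preconditioner or of the inner product. The analysis of block preconditioners by Chen and Greif [5] allows the origin in the field of values, but requires a small skew-symmetric part. Closest to the present paper is the work of Blechta [2, 3]. He treated PCD in function spaces, viewed the preconditioned operator as a compact perturbation of the Stokes Schur complement, and showed that such perturbations preserve the asymptotic GMRES rate. These results do not identify the length of the initial slow phase for small $\nu$.

We determine this length up to logarithms. The convection–diffusion operator is small only on functions that vary slowly along streamlines, which singles out about $\nu^{-1/2}$ modes. Making this count rigorous requires a treatment of walls and of arbitrarily degenerate stagnation sets. We handle both with a covering of the domain adapted to the wind.

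The paper makes three contributions:

(i) The preconditioned Schur complement is close to the Stokes Schur complement on a subspace of codimension $O(\nu^{-1/2}|\log\nu|^2)$ (Theorem 3.4).

(ii) GMRES converges at a rate independent of $\nu$ and $h$ after $O(\nu^{-1/2}|\log\nu|^3)$ steps, for every initial residual (Theorem 4.2).

(iii) The exponent $1/2$ cannot be lowered (Theorem 5.2).

Section 2 fixes the problem and its discretization. Section 3 analyzes the Schur complement preconditioner, and section 4 derives the GMRES bound. Section 5 treats the circular vortex. Section 6 lists conclusions and limitations.

## 2. Problem setting and finite element formulation

Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. We consider
$$
-\nu\Delta \mathbf u+\mathbf b\cdot\nabla \mathbf u+\nabla p=\mathbf f,\qquad \operatorname{div}\mathbf u=0\quad\text{in }\Omega,\qquad \mathbf u=0\quad\text{on }\partial\Omega,
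$$
with $0<\nu\le 1/2$ and a wind that satisfies
$$
\mathbf b\in C^3(\mathbb R^2)^2,\qquad |D^k\mathbf b|\le1\ \ (0\le k\le3),\qquad \operatorname{div}\mathbf b=0\ \text{ in }\Omega,\qquad \mathbf b=0\ \text{ on }\partial\Omega. \tag{2.1}
$$
Such winds arise from Picard linearization about a smooth no-slip flow. The bound $1$ is a normalization, since dividing $\mathbf b$ and $\nu$ by the same constant does not change the operator $T$ defined in (3.1). Nothing is assumed about stagnation points or streamlines.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and set $\mathbf V=H_0^1(\Omega)^2$, $Q=L^2_0(\Omega)$. The operator $F:\mathbf V\to\mathbf V'$ corresponds to the form
$$
a(\mathbf u,\mathbf v)=\nu(\nabla\mathbf u,\nabla\mathbf v)+(\mathbf b\cdot\nabla\mathbf u,\mathbf v),
$$
whose second term is skew-symmetric. For $q\in Q$, the function $\varphi=A^{-1}q\in H^1(\Omega)\cap Q$ solves the Neumann problem $(\nabla\varphi,\nabla\psi)=(q,\psi)$ for all $\psi\in H^1(\Omega)$. We often use $\|\operatorname{div}\mathbf v\|\le\|\nabla \mathbf v\|$ on $\mathbf V$.

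In all statements on finite elements, $\Omega$ is convex or of class $C^{1,1}$. The Dirichlet and Neumann Laplacians are then $H^2$-regular. We take finite-dimensional spaces $\mathbf V_h\subset\mathbf V$ and $Q_h\subset H^1(\Omega)\cap Q$, and a symmetric positive semidefinite stabilization form $s_h$ on $Q_h$. We assume that
$$
\inf_{\mathbf v_h\in\mathbf V_h}\|\nabla(\mathbf v-\mathbf v_h)\|\lesssim h\|\mathbf v\|_{H^2},\qquad \inf_{\psi_h\in Q_h}\|\nabla(\psi-\psi_h)\|\lesssim h\|\psi\|_{H^2} \tag{2.2}
$$
for all $\mathbf v\in\mathbf V$ and $\psi\in Q$ of class $H^2$. We also assume that, for all $q\in Q_h$,
$$
\sup_{\mathbf v\in \mathbf V_h}\frac{(q,\operatorname{div}\mathbf v)^2}{\|\nabla\mathbf v\|^2}+s_h(q,q)\gtrsim\|q\|^2,\qquad s_h(q,q)\lesssim\min\{\|q\|^2,\ h^2\|\nabla q\|^2\}. \tag{2.3}
$$
This covers Taylor–Hood and MINI elements with $s_h=0$. It also covers continuous equal-order elements stabilized as in [6]. Constants in $\lesssim$, $\gtrsim$ and $\simeq$ depend only on $\Omega$ and on the constants in (2.2), (2.3).

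Let $\Pi_h$ be the $L^2$ projector onto $Q_h$, and define $C_h$ by $(C_hp,q)=s_h(p,q)$. Let $R_h$ be the Ritz projector for $(\nabla\cdot,\nabla\cdot)$ onto $\mathbf V_h$ or $Q_h$.

**Lemma 2.1.** *For $\mathbf v\in\mathbf V$, $\psi\in H^1(\Omega)\cap Q$ and $q\in Q_h$,*
$$
\|\mathbf v-R_h\mathbf v\|\lesssim h\|\nabla\mathbf v\|,\qquad \|\psi-R_h\psi\|\lesssim h\|\nabla\psi\|,\qquad \|C_hq\|\lesssim\|q-\psi\|+h\|\nabla\psi\|.
$$

*Proof.* The first two bounds are the Aubin–Nitsche estimate. By (2.3),
$$
\|C_hq\|\lesssim s_h(q,q)^{1/2}\lesssim\|q-R_h\psi\|+h\|\nabla R_h\psi\|,
$$
which gives the third. ∎

## 3. Schur complement preconditioner

The Schur complement, the PCD approximation of its inverse, and their product are the following operators on $Q$:
$$
S=-\operatorname{div}F^{-1}\nabla,\qquad X=\nu I+\mathbf b\cdot\nabla A^{-1},\qquad T=SX. \tag{3.1}
$$
We compare $T$ with the Stokes Schur complement $S_0=-\operatorname{div}(-\Delta)^{-1}\nabla$, where $\Delta$ carries Dirichlet conditions.

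Let $F_h,\Delta_h,A_h$ be the Galerkin restrictions of $F,\Delta,A$. The discrete operators on $Q_h$ are
$$
S_h=-\Pi_h\operatorname{div}F_h^{-1}\nabla+\nu^{-1}C_h,\qquad X_h=\nu I+\Pi_h\,\mathbf b\cdot\nabla A_h^{-1},\qquad T_h=S_hX_h,
$$
and $S_{0,h}=-\Pi_h\operatorname{div}(-\Delta_h)^{-1}\nabla+C_h$. In matrix form, $X_h$ is the usual $M_p^{-1}F_pA_p^{-1}$ of [16], built from the pressure mass, convection–diffusion and Laplace matrices.

Both $S_0$ and $S_{0,h}$ are self-adjoint. By the inf-sup condition for Lipschitz domains and by (2.3), their spectra lie in an interval $[\alpha,\gamma]$ with $\alpha\simeq\gamma\simeq1$.

We first record crude norm bounds. The estimate for $S$ follows [7], and its field-of-values form for stabilized elements is found in [14].

**Lemma 3.1.** *It holds that $\|S\|+\|S^{-1}\|\lesssim\nu^{-1}$, $\|T\|\lesssim\nu^{-1}$ and $\|T^{-1}\|\lesssim\nu^{-3}$. The same is true for $S_h$ and $T_h$.*

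*Proof.* Let $\mathbf u=F^{-1}\nabla p$. Then $(Sp,p)=\nu\|\nabla\mathbf u\|^2=-(p,\operatorname{div}\mathbf u)$, so $\|S\|\le\nu^{-1}$. Also $|(p,\operatorname{div}\mathbf v)|=|a(\mathbf u,\mathbf v)|\lesssim\|\nabla\mathbf u\|\|\nabla\mathbf v\|$. The inf-sup condition then gives $(Sp,p)\gtrsim\nu\|p\|^2$.

Clearly $\|X\|\lesssim1$. With $\varphi=A^{-1}q$, the equation $Xq=p$ is equivalent to
$$
\nu(\nabla\varphi,\nabla\psi)+(\mathbf b\cdot\nabla\varphi,\psi)=(p,\psi)\quad\forall\psi\in H^1(\Omega)\cap Q,\qquad q=\nu^{-1}(p-\mathbf b\cdot\nabla\varphi).
$$
This problem is coercive, and $\|\nabla\varphi\|\lesssim\nu^{-1}\|p\|$. Hence $\|X^{-1}\|\lesssim\nu^{-2}$.

The discrete proof is the same, with $(S_hp,p)=\nu\|\nabla\mathbf u_h\|^2+\nu^{-1}s_h(p,p)$ and (2.3). ∎

### 3.1. A covering adapted to the wind

Denote by $D(x,r)$ the open disc with center $x$ and radius $r$. Since $\Omega$ is Lipschitz, there are $r_0\in(0,1]$ and $\sigma\ge1$ such that
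$$
\|f-\bar f\|_{L^2(\Omega\cap D(x,r))}\lesssim r\|\nabla f\|_{L^2(\Omega\cap D(x,\sigma r))}\qquad(x\in\overline\Omega,\ r\le r_0), \tag{3.2}
$$
where $\bar f$ is the mean of $f\in H^1(\Omega)$ over $\Omega\cap D(x,r)$.

We use a stopping rule of Calderón–Zygmund type, in the spirit of the Fefferman–Phong decomposition [11]. Call a disc $D$ of radius $\ell\le r_0$ *admissible* if
$$
\ell\sup_D|\nabla\mathbf b|+\ell^3\le\inf_D|\mathbf b|+\nu/\ell. \tag{3.3}
$$
Let $\ell(x)$ be the largest admissible radius with center $x$. If $\ell(x)<r_0$, then (3.3) is an equality for that radius. Every disc inside an admissible disc is admissible, so $\ell(\cdot)$ is 1-Lipschitz. By (2.1), $\ell(x)\ge\min\{r_0,\sqrt{\nu/2}\}$.

Choose a maximal set of points $x_i\in\overline\Omega$ such that the discs $D(x_i,\ell_i/96)$ are disjoint, where $\ell_i=\ell(x_i)$. Put $r_i=\ell_i/32$ and $D_i=D(x_i,r_i)$. Maximality and the Lipschitz property imply three facts:

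- the discs $D_i$ cover $\overline\Omega$;
- $\ell(x)\simeq r_i$ on $4D_i$;
- the discs $4D_i$ have bounded overlap.

Define
$$
g_i=\sup_{D(x_i,\ell_i)}|\nabla\mathbf b|,\qquad m_i=|\mathbf b(x_i)|+\nu/r_i,\qquad \mathrm{Pe}_i=m_ir_i/\nu\ge1 .
$$
From (3.3) and the interpolation inequality for derivatives on a disc we obtain
$$
\ell_ig_i+\ell_i^3\le m_i,\qquad \sup_{D(x_i,\ell_i)}|D^2\mathbf b|\lesssim g_i/\ell_i+\ell_i. \tag{3.4}
$$

The next lemma is the only place where the bound on third derivatives is essential. Its one-dimensional step is related to the higher order Glaeser inequalities of [12].

**Lemma 3.2.** $\displaystyle\sum_i\mathrm{Pe}_i^{1/2}\lesssim\nu^{-1/2}|\log\nu|^2.$

*Proof.* Let $f\in C^3(\mathbb R)$ satisfy $|f'''|\le1$, let $0<\tau\le1$ and $\delta>0$, and let $I$ be an interval with $|I|\lesssim1$. We claim that
$$
\big|\{t\in I:\ |f'(t)|\ge \tau,\ |f(t)|\le\delta\}\big|\lesssim \delta\, \tau^{-3/2}. \tag{3.5}
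$$
Split $I$ into $O(\tau^{-1/2})$ pieces of length at most $\sqrt{\tau/2}$. On each piece, $f'$ differs from an affine function $l$ by at most $\tau/4$. The set $\{f'\ge \tau\}$ therefore lies in the interval $\{l\ge3\tau/4\}$, on which $f'\ge \tau/2$. Within this interval, $|f|\le\delta$ holds on a set of length at most $4\delta/\tau$. The set $\{f'\le-\tau\}$ is treated in the same way, and (3.5) follows.

We now estimate $\sum_i(\nu\mathrm{Pe}_i)^{1/2}$. There are $O(1)$ indices with $\ell_i=r_0$, and each contributes $O(1)$. For the other indices, equality in (3.3) gives
$$
\sup_{D(x_i,\ell_i)}|\mathbf b|\le3\ell_ig_i+\ell_i^3,\qquad \nu\mathrm{Pe}_i\lesssim\ell_i^2(g_i+\ell_i^2). \tag{3.6}
$$
The indices with $g_i\le\ell_i^2$ contribute $O(\sum_i\ell_i^2)$, which is $O(1)$ by disjointness.

Sort the remaining indices into classes $\ell/2<\ell_i\le\ell$, $g/2<g_i\le g$, where $\ell$ and $g$ are powers of two. Since $\nu\lesssim\ell^2\lesssim g\lesssim1$, there are $O(|\log\nu|^2)$ classes. Fix a class and let $N$ be its size.

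For each $i$ in the class, some entry $\partial_jb_k$ exceeds $g/4$ in modulus at a point of $\overline{D(x_i,\ell_i)}$. By (3.4), $|D^2\mathbf b|\lesssim g/\ell$ on this disc. Together with (3.6), this shows that $D(x_i,\ell_i)$ contains a subset of area $\gtrsim\ell^2$ of the set
$$
G=\bigcup_{j,k}\{|\partial_jb_k|\ge g/8,\ |b_k|\le4\ell g\}.
$$
The discs $D(x_i,\ell_i)$ of one class have bounded overlap and lie in a fixed square. Apply (3.5) to $b_k$ on lines parallel to the $x_j$-axis. It shows that the part of $G$ in this square has area $\lesssim\ell g^{-1/2}$. Hence $N\ell^2\lesssim\ell g^{-1/2}$. By (3.6), the class contributes $O(N\ell g^{1/2})=O(1)$. ∎

### 3.2. Comparison with the Stokes Schur complement

For $q\in Q$ define
$$
\varphi=A^{-1}q,\qquad \mathbf u_0=(-\Delta)^{-1}\nabla q,\qquad \mathbf z=F^{-1}\nabla Xq-\mathbf u_0\in\mathbf V .
$$
Then $\|\nabla\mathbf u_0\|\le\|q\|$, and
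$$
(T-S_0)q=-\operatorname{div}\mathbf z,\qquad F\mathbf z=\nabla(\mathbf b\cdot\nabla\varphi)-\mathbf b\cdot\nabla\mathbf u_0. \tag{3.7}
$$
Introduce the local energies
$$
E_i^2=\int_{\Omega\cap4D_i}\big(|\nabla\mathbf z|^2+|\nabla\mathbf u_0|^2+q^2+r_i^{-2}|\nabla\varphi|^2\big).
$$

**Lemma 3.3.** *Let $0<\delta\le1/\sigma$. For each $i$ there are $O(\delta^{-2}\mathrm{Pe}_i^{1/2})$ bounded linear functionals on $Q$ such that every $q$ in their common kernel satisfies*
$$
\int_{\Omega\cap D_i}\big(|\nabla\mathbf z|^2+r_i^{-2}|\nabla\varphi|^2\big)\lesssim\delta^{1/2}E_i^2 .
$$
*The hidden constants do not depend on $\delta$.*

*Proof.* Substitute $x=x_i+r_ix'$. Divide $\mathbf z$ and $\mathbf u_0$ by $r_i$, $\varphi$ by $r_i^2$, and $\mathbf b$ by $m_i$. Keep the same letters for the rescaled functions. Both sides of the claim scale by the same factor, and we write $E$ for the rescaled $E_i$. Put $B_t=D(0,t)$, and let $\Omega_t$ be the part of the rescaled domain in $B_t$.

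With $\eta=1/\mathrm{Pe}_i\le1$ and $\mathcal L=-\eta\Delta+\mathbf b\cdot\nabla$, the equations become
$$
\mathcal L\mathbf z=\nabla(\mathbf b\cdot\nabla\varphi)-\mathbf b\cdot\nabla\mathbf u_0,\qquad -\Delta\varphi=q,\qquad-\Delta\mathbf u_0=\nabla q. \tag{3.8}
$$
By (3.4), on $B_4$ we have
$$
|\mathbf b(0)|=1-\eta,\qquad|\mathbf b-\mathbf b(0)|\le\tfrac18,\qquad|\nabla\mathbf b|+|D^2\mathbf b|\lesssim1. \tag{3.9}
$$

*Step 1: the potential.* Cover $\Omega_3$ by $O(\delta^{-2})$ discs of radius $\delta$ whose centers form a $\delta$-separated subset of $\overline{\Omega_3}$. Require $\varphi$ and $\mathbf z$ to have zero mean over the part of the domain in each of these discs. Then (3.2) gives
$$
\|\varphi\|_{\Omega_3}+\|\mathbf z\|_{\Omega_3}\lesssim\delta E. \tag{3.10}
$$
Test the Neumann problem with $\chi^2\varphi$, where $\chi\in C_0^\infty(B_3)$ equals $1$ on $B_2$. This yields
$$
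\|\nabla\varphi\|^2_{\Omega_2}\lesssim\|q\|_{\Omega_3}\|\varphi\|_{\Omega_3}+\|\varphi\|_{\Omega_3}^2\lesssim\delta E^2. \tag{3.11}
$$
It remains to bound $\nabla\mathbf z$ on $\Omega_1$. From now on, $\chi\in C_0^\infty(B_2)$ is a fixed cutoff equal to $1$ on $B_1$.

*Step 2: the case $\eta\ge1/2$.* Test the first equation in (3.8) with $\chi^2\mathbf z$, which vanishes on the boundary of the domain. By (3.10) and (3.11),
$$
\|\chi\nabla\mathbf z\|^2\lesssim E\|\mathbf z\|_{\Omega_2}+\|\nabla\varphi\|_{\Omega_2}\|\nabla\mathbf z\|_{\Omega_2}\lesssim\delta^{1/2}E^2 .
$$

*Step 3: energy bounds for $\eta<1/2$.* By (3.9), $|\mathbf b|\ge3/8$ on $B_4$. The wind vanishes on the boundary, so $B_4$ lies inside the domain. Interior regularity gives $\|D^2\varphi\|_{B_3}\lesssim E$.

By (3.8), the field $\mathbf w=\mathbf u_0-\nabla\varphi$ is harmonic. Hence $\|\nabla\mathbf w\|_{H^1(B_{5/2})}\lesssim\|\nabla\mathbf w\|_{B_3}\lesssim E$. The second derivatives of $\varphi$ cancel in the right-hand side of (3.8):
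$$
\mathcal Lz_k=f_k,\qquad f_k=\partial_k\mathbf b\cdot\nabla\varphi-\mathbf b\cdot\nabla w_k,\qquad\|f_k\|_{H^1(B_{5/2})}\lesssim E .
$$
In particular, $\mathbf z\in H^3_{\rm loc}(B_{5/2})$.

Let $Z=\partial_jz_k$ be any entry of $\nabla\mathbf z$. Then $\mathcal LZ=\partial_jf_k-\partial_j\mathbf b\cdot\nabla z_k$, so $\|\mathcal LZ\|_{B_{5/2}}+\|Z\|_{B_{5/2}}\lesssim E$. Test this equation with $\chi_1^2Z$, where $\chi_1\in C_0^\infty(B_{5/2})$ equals $1$ on $B_2$. Since $\operatorname{div}\mathbf b=0$, we get $\eta\|\nabla Z\|_{B_2}^2\lesssim E^2$.

Set $Y=\chi Z$. Then $\mathcal LY=\chi\mathcal LZ+Z\mathcal L\chi-2\eta\nabla\chi\cdot\nabla Z$, and so $\|\mathcal LY\|^2+\eta\|\nabla Y\|^2\lesssim E^2$. Integration by parts gives
$$
\|\mathcal LY\|^2=\eta^2\|\Delta Y\|^2+\|\mathbf b\cdot\nabla Y\|^2+2\eta\sum_{l,n}(\partial_lb_n\,\partial_lY,\partial_nY).
$$
We conclude that
$$
\|\mathbf b\cdot\nabla Y\|^2+\eta\|\nabla Y\|^2\lesssim E^2. \tag{3.12}
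$$

*Step 4: streamline coordinates for $\eta<1/2$.* Choose orthonormal coordinates with the first axis along $\mathbf b(0)$. Then $3/8\le b_1\le9/8$ on $B_2$. Write $\mathbf b=(\partial_2\psi,-\partial_1\psi)$ with $\psi(0)=0$.

The map $x\mapsto(s,t)=(x_1,\psi(x))$ is injective on $B_2$, because $\psi$ increases along vertical chords. Its Jacobian is $b_1$, and its image lies in a fixed square. Let $\tilde Y(s,t)=Y(x)$, extended by zero. Then
$$
\mathbf b\cdot\nabla Y=b_1\partial_s\tilde Y,\qquad\partial_2Y=b_1\partial_t\tilde Y .
$$
Tile the square by $O(\delta^{-2}\eta^{-1/2})$ rectangles of size $\delta\times\delta\sqrt\eta$. Require $\tilde Y$ to have zero mean on each rectangle. The Poincaré inequality on rectangles and (3.12) give
$$
\|Z\|_{B_1}^2\lesssim\|\tilde Y\|^2\lesssim\delta^2\big(\|\partial_s\tilde Y\|^2+\eta\|\partial_t\tilde Y\|^2\big)\lesssim\delta^2E^2 .
$$
Do this for all four entries of $\nabla\mathbf z$. Every condition imposed above is the vanishing of a bounded linear functional of $q$. ∎

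**Theorem 3.4.** *For every $\varepsilon>0$ there is a closed subspace $Q^\varepsilon\subset Q$ such that*
$$
\operatorname{codim}Q^\varepsilon\le C(\Omega,\varepsilon)\,\nu^{-1/2}|\log\nu|^2,\qquad \|(T-S_0)q\|\le\|\nabla\mathbf z\|\le\varepsilon\|q\|\quad\forall q\in Q^\varepsilon .
$$

*Proof.* Let $Q^\varepsilon$ be the common kernel of the functionals from Lemma 3.3 for all $i$, with $\delta$ chosen below. Lemma 3.2 bounds its codimension. For $q\in Q^\varepsilon$, put
$$
N^2=\|\nabla\mathbf z\|^2+\|\ell(\cdot)^{-1}\nabla\varphi\|^2 .
$$
This is finite because $\ell(\cdot)\gtrsim\sqrt\nu$. Summing the local estimates and using the properties of the covering, we find
$$
N^2\lesssim\delta^{1/2}\sum_iE_i^2\lesssim\delta^{1/2}\big(N^2+\|q\|^2\big).
$$
For $\delta$ small in terms of $\Omega$ and $\varepsilon$, this gives $N\le\varepsilon\|q\|$. The claim follows from (3.7). ∎

### 3.3. The discrete Schur complement

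The same subspace works for finite elements once the mesh Péclet number $h/\nu$ is small.

**Lemma 3.5.** *Let $q\in Q_h$, and let $\mathbf z$ be the solution of the differential problem (3.7) for this $q$. Then*
$$
\|(T_h-S_{0,h})q\|\le\|\nabla\mathbf z\|+C\frac h\nu\big(\|q\|+\|\nabla\mathbf z\|\big),\qquad C\lesssim1 .
$$

*Proof.* We have $A_h^{-1}q=R_h\varphi$ and $(-\Delta_h)^{-1}\nabla q=R_h\mathbf u_0$. Put $g=\mathbf b\cdot\nabla\varphi$ and $g_h=\Pi_h(\mathbf b\cdot\nabla R_h\varphi)$. By $H^2$-regularity, $g\in H^1(\Omega)\cap Q$ and $\|\nabla g\|\lesssim\|q\|$. Then (2.2) and Lemma 2.1 give
$$
\|g-g_h\|+\|C_hg_h\|+\|\mathbf u_0-R_h\mathbf u_0\|\lesssim h\|q\|. \tag{3.13}
$$
Let $\mathbf z_h=F_h^{-1}\nabla X_hq-R_h\mathbf u_0$. Then
$$
(T_h-S_{0,h})q=-\Pi_h\operatorname{div}\mathbf z_h+\nu^{-1}C_hg_h, \tag{3.14}
$$
and for all $\mathbf y\in\mathbf V_h$,
$$
a(\mathbf z_h-\mathbf z,\mathbf y)=(g-g_h,\operatorname{div}\mathbf y)-(\mathbf u_0-R_h\mathbf u_0,\mathbf b\cdot\nabla\mathbf y).
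$$
Take $\mathbf y=\mathbf z_h-R_h\mathbf z$. Since $a(\mathbf z-R_h\mathbf z,\mathbf y)=-(\mathbf z-R_h\mathbf z,\mathbf b\cdot\nabla\mathbf y)$, we obtain
$$
\nu\|\nabla\mathbf y\|^2=a(\mathbf z_h-\mathbf z,\mathbf y)+a(\mathbf z-R_h\mathbf z,\mathbf y)\lesssim h\big(\|q\|+\|\nabla\mathbf z\|\big)\|\nabla\mathbf y\| .
$$
Insert $\|\nabla\mathbf z_h\|\le\|\nabla\mathbf z\|+\|\nabla\mathbf y\|$ and (3.13) into (3.14). ∎

## 4. Block preconditioner and convergence analysis

The Oseen operator $\mathcal K$ and the PCD preconditioner $\mathcal P$ satisfy
$$
\mathcal K=\begin{pmatrix}F&\nabla\\-\operatorname{div}&0\end{pmatrix},\qquad
\mathcal P=\begin{pmatrix}F&\nabla\\0&-X^{-1}\end{pmatrix},\qquad
\mathcal K\mathcal P^{-1}=\begin{pmatrix}I&0\\-\operatorname{div}F^{-1}&T\end{pmatrix}. \tag{4.1}
$$
The discrete system has $-\nu^{-1}C_h$ in the lower right block, and its preconditioned operator has the same form with $T_h$ in place of $T$.

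We consider right-preconditioned GMRES without restarts and with exact solves in $\mathcal P$. Residuals are measured in the norm
$$
\|(\mathbf f,g)\|_*^2=\nu^{-1}\|\mathbf f\|_{\mathbf V'}^2+\nu\|g\|^2,
$$
with $\mathbf V_h'$ replacing $\mathbf V'$ in the discrete case. Let $\mathbb P_n$ be the set of real polynomials $p$ of degree at most $n$ with $p(0)=1$. The residuals satisfy
$$
\|\mathbf r_n\|_*=\min_{p\in\mathbb P_n}\|p(\mathcal K\mathcal P^{-1})\mathbf r_0\|_* .
$$

The operator $T$ is not normal, so counting eigenvalues does not bound these residuals. Instead we remove the poles of its resolvent with a perturbation determinant. This technique is due to Nevanlinna [19]; related GMRES bounds appear in [3, 4, 18]. We prove the version that we need.

**Lemma 4.1.** *Let $H$ be a self-adjoint operator on a real Hilbert space with spectrum in $[\alpha,\gamma]$, $\alpha>0$. Let $T$ be an operator with $\|T\|,\|T^{-1}\|\le\Lambda$, where $\Lambda\ge2$. Suppose that $\|(T-H)q\|\le\frac\alpha2\|q\|$ on a closed subspace of codimension at most $r$, where $r\ge1$. Then there are $C$ and $R>1$, depending only on $\alpha$ and $\gamma$, such that*
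$$
\min_{p\in\mathbb P_n}\|p(T)\|\le\Lambda^{Cr}R^{-n}\qquad\text{for all }n .
$$

*Proof.* By scaling we may assume $\gamma=1$. Let $P$ be the orthogonal projector onto the subspace. Write
$$
E=I-T=E_0-UV,\qquad E_0=I-H-(T-H)P,\qquad UV=(T-H)(I-P),
$$
where $V$ maps into $\mathbb R^r$, $\|V\|\le1$ and $\|U\|\le\Lambda+1$. Then $\|E_0\|\le1-\alpha/2$. Put $R=(1-3\alpha/8)^{-1}$, complexify, and for $|t|\le R$ define
$$
G(t)=(I-tE_0)^{-1},\qquad M(t)=I_r+tVG(t)U,\qquad d(t)=\det M(t)=\sum_{k\ge0}d_kt^k .
$$
The coefficients $d_k$ are real. By the Woodbury formula, the function
$$
N(t)=d(t)G(t)-tG(t)U\operatorname{adj}M(t)\,VG(t)
$$
equals $d(t)(I-tE)^{-1}$ near $t=0$. It is analytic in a neighborhood of the disc $|t|\le R$.

On this disc, $\|M\|\le C\Lambda$ and $\|\operatorname{adj}M\|\le\|M\|^{r-1}$. Moreover, $M(1)^{-1}=I_r-VT^{-1}U$ has norm at most $C\Lambda^2$. Hence there is $W=\Lambda^{C_1r}$, with $C_1=C_1(\alpha)$, such that
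$$
|d(t)|\le W,\quad\|N(t)\|\le W\quad(|t|\le R),\qquad|d(1)|\ge W^{-1}.
$$
The $n$th Taylor coefficient of $N$ is $\pi_n(E)$, where $\pi_n(\zeta)=\sum_{k\le n}d_k\zeta^{n-k}$. Cauchy's estimates give
$$
\|\pi_n(E)\|\le WR^{-n},\qquad|\pi_n(1)-d(1)|\le\frac{WR^{-n}}{R-1}.
$$
If $W^2R^{-n}\le(R-1)/2$, then $|\pi_n(1)|\ge1/(2W)$. In this case $p(\lambda)=\pi_n(1-\lambda)/\pi_n(1)$ belongs to $\mathbb P_n$ and satisfies $\|p(T)\|\le2W^2R^{-n}$. Otherwise $p=1$ satisfies $\|p(T)\|\le2W^2R^{-n}/(R-1)$. ∎

**Theorem 4.2.** *Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain. There are constants $c,C>0$ such that, for every wind satisfying (2.1), every $\nu\in(0,1/2]$ and every initial residual, GMRES with the PCD preconditioner satisfies*
$$
\|\mathbf r_n\|_*\le\exp\big(C\nu^{-1/2}|\log\nu|^3-cn\big)\,\|\mathbf r_0\|_*. \tag{4.2}
$$
*Under the finite element assumptions of section 2, there is $c_0>0$ such that (4.2) also holds for the discrete problem whenever $h\le c_0\nu$. The constants $c$, $C$ and $c_0$ do not depend on $\nu$, $h$ or $\mathbf b$.*

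*Proof.* Apply Theorem 3.4 with $\varepsilon=\alpha/4$. Then $T$ and $H=S_0$ satisfy the assumptions of Lemma 4.1 with $r\lesssim\nu^{-1/2}|\log\nu|^2$. By Lemma 3.1 we may take $\Lambda\simeq\nu^{-3}$.

In the discrete case, the subspace $Q_h\cap Q^\varepsilon$ has codimension at most $r$ in $Q_h$. For $h\le c_0\nu$ with $c_0$ small, Lemma 3.5 gives $\|(T_h-S_{0,h})q\|\le\frac\alpha2\|q\|$ on this subspace. So Lemma 4.1 applies to $T_h$ and $H=S_{0,h}$ as well.

Let $\mathcal T=\mathcal K\mathcal P^{-1}$. By (4.1), for any $p\in\mathbb P_{n-1}$,
$$
p(\mathcal T)(I-\mathcal T)\begin{pmatrix}\mathbf f\\ g\end{pmatrix}=\begin{pmatrix}0\\ p(T)\big[\operatorname{div}F^{-1}\mathbf f+(I-T)g\big]\end{pmatrix}.
$$
The $*$-norm of the right-hand side is $\lesssim\nu^{-1}\|p(T)\|\,\|(\mathbf f,g)\|_*$. The discrete case is identical. Taking $p$ from Lemma 4.1 proves (4.2). ∎

**Remark 4.3.** The same argument counts the outliers observed in [8]. The zeros of $d$ in $|t|<R$ are the numbers $1/(1-\lambda)$, where $\lambda$ is an eigenvalue of $T/\gamma$ with $|1-\lambda|>1/R$, counted with algebraic multiplicity. Since $d(0)=1$, Jensen's formula shows that $T$ has $O(\nu^{-1/2}|\log\nu|^3)$ eigenvalues outside the disc $|\lambda-\gamma|\le\gamma-\alpha/4$. This also holds for $T_h$ when $h\le c_0\nu$.

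**Remark 4.4.** The variant of PCD in [10] reverses the order of the factors and uses $X'=\nu I+A^{-1}\mathbf b\cdot\nabla$. The operator $X'S$ is the adjoint of the operator $T$ for the wind $-\mathbf b$. Furthermore, $SX'=S(X'S)S^{-1}$, and $\|S\|\|S^{-1}\|\lesssim\nu^{-2}$. Hence Theorem 4.2 also holds for this variant.

## 5. A circular vortex

We now show that the power of $\nu$ in (4.2) is optimal. Let $J$ be the rotation by $\pi/2$, and take
$$
\Omega=D(0,1),\qquad\mathbf b(x)=(1-|x|^2)\,Jx. \tag{5.1}
$$
After a cutoff outside $\Omega$ and division by a fixed constant, this wind satisfies (2.1).

**Lemma 5.1.** *There are numbers $\kappa_j\in(4j,4j+4)$, $j\ge1$, and orthonormal functions $q_j\in Q$, all independent of $\nu$, such that*
$$
Tq_j=\lambda_jq_j,\qquad\lambda_j=\frac{\nu^2\kappa_j^4}{1+\nu^2\kappa_j^4}.
$$

*Proof.* Let ${}_1F_1$ be Kummer's function. For $\kappa>0$, the entire function
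$$
\omega(\xi)=\xi e^{-\kappa\xi/2}\,{}_1F_1(1-\kappa/4;\,2;\,\kappa\xi)
$$
solves the Whittaker equation
$$
-\omega''=\kappa^2\,\frac{1-\xi}{4\xi}\,\omega. \tag{5.2}
$$
For $\kappa=4j$, the Kummer factor is a positive multiple of the Laguerre polynomial $L^{(1)}_{j-1}(\kappa\xi)$. Then $\omega$ is positive near $0$, has exactly $j-1$ positive zeros, all simple, and decays at infinity.

None of these zeros lies in $[1,\infty)$. Indeed, by (5.2), $|\omega|$ would be convex and increasing to the right of such a zero. Hence $\omega(1)$ has the sign $(-1)^{j-1}$. By continuity in $\kappa$, there is $\kappa_j\in(4j,4j+4)$ for which $\omega(1)=0$.

For $\kappa=\kappa_j$, put $\mathbf y=|x|^{-2}\omega(|x|^2)\,x$ and $q=-\operatorname{div}\mathbf y=-2\omega'(|x|^2)$. The field $\mathbf y$ is smooth, vanishes on $\partial\Omega$, and is the gradient of a radial function. So $q\in Q$, the function $A^{-1}q$ is radial, and $Xq=\nu q$. By (5.2),
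$$
-\Delta\mathbf y=\nabla q=\kappa^2(1-|x|^2)\,\mathbf y. \tag{5.3}
$$
Direct differentiation gives $\mathbf b\cdot\nabla\mathbf y=(1-|x|^2)J\mathbf y$ and $\operatorname{div}J\mathbf y=0$. With $\mu=\nu\kappa^2$, we thus have
$$
F\mathbf y=(1-|x|^2)(\mu I+J)\mathbf y,\qquad\nabla Xq=\mu(1-|x|^2)\mathbf y .
$$
Since $F$ commutes with $J$, it follows that
$$
F^{-1}\nabla Xq=\frac{\mu}{1+\mu^2}\,(\mu\mathbf y-J\mathbf y),\qquad Tq=\frac{\mu^2}{1+\mu^2}\,q .
$$
Finally, (5.3) gives $(q_j,q_k)=\kappa_j^2\big((1-|x|^2)\mathbf y_j,\mathbf y_k\big)$. Exchanging $j$ and $k$ shows that this vanishes for $j\ne k$. It remains to normalize the $q_j$. ∎

**Theorem 5.2.** *Consider the problem (5.1). For every $\nu\in(0,1/2]$ there is a smooth $g\in Q$, $g\neq0$, such that GMRES with the PCD preconditioner and $\mathbf r_0=(0,g)$ satisfies*
$$
\|\mathbf r_n\|_*\ge\tfrac12\|\mathbf r_0\|_*\qquad\text{for all }n\le\tfrac1{40}\nu^{-1/2}.
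$$
*For any finite element family as in section 2, there is $h_0(\nu)>0$ such that the same holds for $h\le h_0(\nu)$, with $\mathbf r_0=(0,\Pi_hg)$ and $1/3$ in place of $1/2$.*

*Proof.* The residual norms do not increase, so it suffices to take $n=\lfloor\nu^{-1/2}/40\rfloor$.

Write $\lambda_j=\sin^2\theta_j$ with $\theta_j=\arctan(\nu\kappa_j^2)$. The map $\kappa\mapsto\arctan(\nu\kappa^2)$ has derivative $2\sqrt\nu\,s/(1+s^4)\le1.2\sqrt\nu$, where $s=\sqrt\nu\kappa$. Every $\kappa\ge0$ is within distance $8$ of some $\kappa_j$, and $\theta_j\to\pi/2$. Hence there is a finite index set $\mathcal J$ such that every $\theta\in[0,\pi/2]$ is within $10\sqrt\nu$ of some $\theta_j$ with $j\in\mathcal J$.

Let $p\in\mathbb P_n$. The function $p(\sin^2\theta)$ is a trigonometric polynomial of degree at most $2n$. Its maximum modulus $m$ is attained in $[0,\pi/2]$, and $m\ge p(0)=1$. Bernstein's inequality gives
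$$
m\le\max_{j\in\mathcal J}|p(\lambda_j)|+2nm\cdot10\sqrt\nu\le\max_{j\in\mathcal J}|p(\lambda_j)|+\frac m2 .
$$
Thus $\max_{j\in\mathcal J}|p(\lambda_j)|\ge1/2$ for every $p\in\mathbb P_n$.

We pass to a single initial residual as in [13, 15]. The function $\sum_{j\in\mathcal J}w_jp(\lambda_j)^2$ is convex in $p$ and linear in $w$, where $w$ ranges over the probability simplex. By the minimax theorem there is one $w$ for which this sum is at least $1/4$ for all $p\in\mathbb P_n$. Put $g=\sum_{j\in\mathcal J}\sqrt{w_j}\,q_j$. Then $\|g\|=1$ and $\|p(T)g\|\ge1/2$ for all $p\in\mathbb P_n$. By (4.1), $p(\mathcal K\mathcal P^{-1})(0,g)=(0,p(T)g)$, which proves the first claim.

Now fix $\nu$ and let $h\to0$. The operators $F_h^{-1}$, $A_h^{-1}\Pi_h$ and $\Pi_h$ are uniformly bounded and converge strongly, by Céa's lemma, (2.2) and density. By Lemma 2.1 and density, $C_h\Pi_h\to0$ strongly. Hence $T_h^k\Pi_hg\to T^kg$ for each $k$.

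At least $n+1$ of the weights $w_j$ are positive, since otherwise some $p\in\mathbb P_n$ would annihilate $g$. So $Tg,\dots,T^ng$ are linearly independent. Therefore the distance from $\Pi_hg$ to the span of $T_h\Pi_hg,\dots,T_h^n\Pi_hg$ converges to its continuous counterpart, which is at least $1/2$. ∎

Lemma 5.1 also shows that, for small $\nu$, the operator $T$ has $\gtrsim\nu^{-1/2}$ eigenvalues in $(0,\alpha/4)$. The outlier count in Remark 4.3 is therefore sharp up to logarithms as well.

## 6. Conclusions

For two-dimensional Oseen problems with smooth no-slip winds, the worst-case number of GMRES iterations with the PCD preconditioner is $\nu^{-1/2}$, up to logarithmic factors. The upper bound is uniform over winds bounded in $C^3$ and over meshes with $h\le c_0\nu$. The lower bound holds for a polynomial wind, already at the level of the differential problem. Mesh refinement therefore cannot make PCD robust in the Reynolds number.

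Several questions remain. We do not know whether the logarithms in (4.2) are necessary, and the threshold $h_0(\nu)$ in the discrete lower bound is not quantified. The condition $\mathbf b=0$ on $\partial\Omega$ is used to keep the convection-dominated discs away from the boundary, so moving walls and inflow boundaries are not covered. Three-dimensional flows are also not treated.
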